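# A short proof of well-posedness for the inertial Ericksen–Leslie system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Jiang and Luo on the parabolic–hyperbolic Ericksen–Leslie system. It covers the logarithmic lifespan for small data, large-data local existence in the wave map case, and small-data global existence under damping. One linear energy identity yields both the Sobolev estimate and the stability estimate, and a stopping time separates the constraint $|d|=1$ from both. The proof works for all $n\ge2$ and all integers $s>n/2$, and it also gives Jiang and Luo's later, more general theorem. Four details of the original statement are false as printed. We correct them and give counterexamples.

## 1. Introduction

### The system

Fix $n\ge2$, an inertial constant $\rho>0$ (called $\rho_1$ in [1]) and Leslie coefficients $\mu_1,\dots,\mu_6$ with $\mu_4>0$ and
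$$\lambda_1=\mu_2-\mu_3,\qquad \lambda_2=\mu_5-\mu_6=-(\mu_2+\mu_3).$$
Let $d,z\in\mathbb R^n$, and let $\xi$ be a matrix with symmetric part $A$ and skew part $B$. Put $N=z-Bd$ and
$$\begin{aligned}
\sigma_d(\xi,z)&=\mu_1(d\cdot Ad)\,d\otimes d+\mu_2N\otimes d+\mu_3d\otimes N+\mu_5Ad\otimes d+\mu_6d\otimes Ad,\\
g_d(\xi,z)&=\lambda_1N+\lambda_2\big(Ad-(d\cdot Ad)d\big).
\end{aligned}$$
Both are linear in $(\xi,z)$. We write $(\nabla u)_{ij}=\partial_ju_i$, $(\operatorname{div}\sigma)_i=\partial_j\sigma_{ij}$ and $\dot f=\partial_tf+u\cdot\nabla f$. With $G=\nabla d$ and $\Gamma=|G|^2-\rho|z|^2$, the system of [1] on $\mathbb R^n$ is
$$\begin{aligned}
\dot u+\nabla p&=\tfrac{\mu_4}2\Delta u+\operatorname{div}\big(\sigma_d(\nabla u,z)-G^{\top}G\big),&\operatorname{div}u&=0,\\
\rho\dot z&=\Delta d+g_d(\nabla u,z)+\Gamma d,&\dot d&=z.
\end{aligned}\tag{1}$$

Let $\|f\|_j^2=\sum_{i\le j}\|\nabla^if\|_{L^2}^2$, with inner product $\langle\cdot,\cdot\rangle_j$. Throughout, **$s>n/2$ is an integer**, so $s\ge2$. The data satisfy
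$$u^{in},z^{in},\nabla d^{in}\in H^s,\qquad \operatorname{div}u^{in}=0,\qquad |d^{in}|=1,\qquad d^{in}\cdot z^{in}=0.$$
A *solution on $[0,T]$* is a distributional solution with
$$u,z,\nabla d\in L^\infty(0,T;H^s),\qquad u\in L^2(0,T;H^{s+1}),$$
such that $(u,z,d-d^{in})$ is continuous in $L^2$ and starts at $(u^{in},z^{in},0)$. A global solution is a solution on every $[0,T]$. Set
$$E=\|u\|_s^2+\rho\|z\|_s^2+\|\nabla d\|_s^2,\qquad \mathcal E=E+\|d-d(0)\|_0^2,$$
$$\Lambda=|\lambda_1|+|\lambda_2|,\qquad m=|\mu_1|+|\mu_6|+\Lambda,\qquad K=1+\rho+m.$$
We assume that the energy $E^{in}$ of the data is positive, since otherwise the solution is constant.

### Known results

Jiang and Luo [1] stated Theorem 1 below for $s>n/2+2$. Their proof uses Fourier truncation, term-by-term estimates, compactness, a second estimate for the exact solution, and continuation. It contains no uniqueness argument, and it uses Sobolev embeddings valid for $n\le3$.

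In [2] they treated $s>n/2+1$ and $\mu_1\ge0$ under either of the conditions
$$\lambda_1<0,\quad \mu_5+\mu_6\ge\lambda_2^2/|\lambda_1|,\tag{2a}$$
$$\lambda_1=0,\quad c\,\mu_4(\mu_5+\mu_6)\ge2\lambda_2^2\ \text{ for some }c\in(0,1).\tag{2b}$$
They obtained local solutions for large data and, under (2a), global solutions for small data. That proof has two levels of approximation. It solves the nonlinear director equation for a given velocity, and then iterates with a Stokes problem. These are the only proofs of these theorems that I know.

Short-time results in periodic and bounded domains are in [3]. Global small solutions for special undamped cases were obtained by dispersive methods in [4, 5, 6].

### Results

**Theorem 1.** *Let all $\mu_i\ge0$, and put $\beta=\mu_4-4\mu_6$ and $\delta=(\rho^{-1/2}-1)_+$. There is $C=C(n,s)$ such that the following hold. In each case the solution is unique and $|d|=1$.*

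**(I)** *Let $\beta>0$ and $E^{in}<\epsilon_0:=\min\{1,\omega^2,\omega^4\}$, where $\omega=\beta/[96C(\mu_1+\mu_6+\Lambda/\sqrt\rho)]\in(0,\infty]$. Put*
$$C_1=C\Big[1+\frac{1+2\Lambda+\delta(\lambda_1)_+}{\sqrt\rho}+\rho^{-3/2}+\frac{(\sqrt\rho+|\lambda_2|)^2+\Lambda^2}{\rho\beta}\Big].$$
*For $0<T\le\frac1{48C_1}\ln\frac1{E^{in}}$ there is a solution on $[0,T]$, and*
$$\mathcal E(t)+\tfrac\beta4\int_0^t\|\nabla u\|_s^2\le E^{in}+12C_1T\sqrt{E^{in}}.$$

**(II)** *Let $\mu_i=0$ for $i\ne4$, and let $E^{in}$ be arbitrary. Put $C_2=C(1+\delta+\mu_4^{-1}+\|\nabla d^{in}\|_s)$ and $\Psi(y)=y(y+2)/(y+1)^2$. For $0<T<\frac1{4C_2}\ln\frac1{\Psi(E^{in})}$ there is a solution on $[0,T]$, and*
$$\mathcal E(t)+\tfrac{\mu_4}2\int_0^t\|\nabla u\|_s^2\le E^{in}+2C_2T\,\Theta(\Theta+1)(\Theta+2),$$
*where $\Theta=(1-\Psi(E^{in})e^{4C_2T})^{-1/2}-1$.*

**(III)** *Let $\lambda_1<0$, $\eta=\frac12\min\{1,1/\rho,|\lambda_1|/\rho\}$, and*
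$$\alpha:=\beta-\frac{(|\lambda_1|+7|\lambda_2|)^2}{\eta}-\frac{2(7|\lambda_1|+2|\lambda_2|)^2}{|\lambda_1|}>0.$$
*Put $\theta=\min\{\alpha,\eta,|\lambda_1|/2\}$ and $C_3=4C(1+\rho^{-1/2})(K+\rho|\lambda_2|+\rho^{-1/2})$. If*
$$E^{in}\le\frac1{|\lambda_1|+2}\min\Big\{\frac{\epsilon_0}2,\frac{\theta^2}{(8C_3)^2}\Big\},$$
*there is a global solution, and*
$$\sup_{t\ge0}E+\tfrac\beta3\int_0^\infty\|\nabla u\|_s^2\le4E^{in}\le2(|\lambda_1|+2)E^{in}.$$

**Relation to the printed statement.** Theorem 1 contains Theorem 1.1 of [1], apart from four corrections. The Appendix shows that the printed version fails at each of these points.

1. The printed $C_1$ lacks the term containing $\delta$. That term vanishes if $\rho\ge1$ or $\lambda_1\le0$.
2. The printed $C_2$ lacks $\delta$. The proof in [1, §5.2] uses $C_2=C(\rho^{-1/2}+\mu_4^{-1}+\|\nabla d^{in}\|_s)$ instead, and our proof covers that value too.
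3. In (III) the integral is printed with weight $1$. This follows from our bound when $\beta\ge3$, but it fails for small viscosity.
4. In (III) the printed $u\in L^2(0,\infty;H^{s+1})$ must be read as $\nabla u\in L^2(0,\infty;H^s)$. The same applies to [2].

If $C$ is allowed to depend on $\rho$, our proof gives (I) and (II) without the terms containing $\delta$.

The only structural hypothesis in our proof is this:

> **(H)** There are $r\in(1,2]$, $\nu>0$ and $\kappa\in\mathbb R$ such that, for $|d|\le r$ and all $\xi,z$,
> $$Q_d(\xi,z):=\tfrac{\mu_4}2|\xi|^2+\sigma_d(\xi,z):\xi-g_d(\xi,z)\cdot z\ \ge\ \nu|\xi|^2+\kappa|z|^2 .$$

**Theorem 2.** *Assume (H), with no sign condition on $\mu_i$ for $i\neq4$.*

(a) *There is a unique solution on some $[0,T]$, with $|d|=1$ and $E(t)+\nu\int_0^t\|\nabla u\|_s^2\le E^{in}+1$. The time $T$ depends only on $E^{in}$, $n$, $s$ and the coefficients.*

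(b) *There is $c_0=c_0(n,s)>0$ such that, if $\kappa>0$ and $\sqrt{E^{in}}\le c_0\min\{1,\nu,\kappa\}/K$, the solution is global and $\sup E+\nu\int_0^\infty\|\nabla u\|_s^2\le3E^{in}$.*

Section 6 checks that this contains the theorem of [2].

### What is new

The proof is simpler than those of [1, 2] in three ways.

* **The Leslie terms are not estimated one by one.** The identity (7) handles them together, and all remainders are controlled by one product lemma.
* **The same identity gives $L^2$ stability.** This proves both uniqueness and convergence of the approximations. No Aubin–Lions argument or iteration is needed.
* **The approximations are stopped when $\|d\|_\infty$ reaches $r$.** The constraint on the limit then shows that they are not stopped. So one estimate, on one family of ODEs, serves every case. There is no separate theory for the director equation, no second $H^s$ estimate for exact solutions, and no continuation argument.

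The range $s>n/2$ also improves on [2] by one derivative and on [1] by two.

The other ingredients are known, and we prove them where used. Bounding a high norm and converging in a low norm is classical [7, Ch. 3]. The truncation, the wave equation for $|d|^2-1$ and the usual damped-wave cross term appear in [1]. That the top-order terms repeat the basic energy law is observed in [2]. Dissipation for non-unit directors was used for the parabolic model in [8].

## 2. Two tools

The symbol $\lesssim$ hides constants depending only on $n$ and $s$. We write $\partial^I=\partial_{i_1}\cdots\partial_{i_j}$ and $|I|=j$.

**Lemma 1.** *For $0\le j\le s$ and $1\le|I|\le s$,*
$$\|fg\|_0\lesssim\|f\|_{s-j}\|g\|_j,\tag{3}$$
$$\|fg\|_j\lesssim\|f\|_s\|g\|_j,\qquad \|[\partial^I,f]g\|_0\lesssim\|\nabla f\|_s\|g\|_{|I|-1},\tag{4}$$
$$\|f\otimes f\|_s\lesssim\|f\|_s\|\nabla f\|_{s-1}.\tag{5}$$
*If $|d|\le2$, $\|\nabla d\|_s\le X$, and $P$ is a monomial of degree at most $4$, then*
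$$\|d\otimes f\|_j\lesssim(1+X)\|f\|_j,\qquad \|\nabla P(d)\|_s\lesssim X(1+X)^3.\tag{6}$$

*Proof.* For frequencies $\zeta,\zeta'$ we have
$$1\le\langle\zeta\rangle^{s-j}\langle\zeta'\rangle^{j}\big(\langle\zeta\rangle^{-s}+\langle\zeta'\rangle^{-s}\big).$$
Since $\langle\cdot\rangle^{-s}\in L^2$, Young's inequality $L^1*L^2\subset L^2$ gives (3). Applying (3) to each term of the Leibniz formula gives (4).

In (5), the gradient of $f\otimes f$ is bounded in $H^{s-1}$ by (4). For the undifferentiated term, Sobolev's inequality and $H^s\subset L^n$ give
$$\|f\otimes f\|_{0}\lesssim\|\nabla(f\otimes f)\|_{L^{2n/(n+2)}}\lesssim\|f\|_{L^n}\|\nabla f\|_0\lesssim\|f\|_s\|\nabla f\|_0 .$$
The first bound in (6) follows from the commutator bound. Applying it at most three times to $\nabla P(d)=P'(d)\nabla d$ gives the second. ∎

For triples $W=(v,y,F)$ of two vector fields and a matrix field, define
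$$(W,W')=\int v\cdot v'+\rho\,y\cdot y'+F:F',$$
$$L_{u,d}W=\Big(\tfrac{\mu_4}2\Delta v+\operatorname{div}\sigma_d(\nabla v,y),\ \ \rho^{-1}\big(\operatorname{div}F+g_d(\nabla v,y)\big),\ \ \nabla y\Big)-u\cdot\nabla W .$$

We assume (H) until the end of Section 5. Write $U=(u,z,G)$ and $V=(U,d)$. Call $V$ a *state* if $U\in H^s$, $G=\nabla d$, $\operatorname{div}u=0$ and $|d|\le r$. For a state and $W\in H^2$, integration by parts gives
$$\boxed{(L_{u,d}W,W)=-\int Q_d(\nabla v,y)\le-\nu\|\nabla v\|_0^2-\kappa\|y\|_0^2.}\tag{7}$$
Indeed, the transport term integrates to zero, and the terms $\operatorname{div}F$ and $\nabla y$ cancel.

Differentiating $\dot d=z$ gives $\dot G=\nabla z-G\nabla u$. So (1) reads
$$\partial_tV=\mathbb P\mathcal F(V),\qquad \mathcal F(V)=(L_{u,d}U+R,\ z-Gu),$$
$$R=\big(-\operatorname{div}(G^\top G),\ \rho^{-1}\Gamma d,\ -G\nabla u\big),$$
where $\mathbb P$ is the Leray projection on the first component. We extend $(\cdot,\cdot)$ to the fourth component by the $L^2$ product.

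## 3. Stability, the constraint, and uniqueness

In Sections 3 and 4, $M$ denotes constants that may also depend on the coefficients, on $T$, and on the assumed Sobolev bounds.

**Lemma 2.** *For states $V,\tilde V$ with $d-\tilde d\in L^2$,*
$$\|\mathcal F(V)\|_0+\|z-Gu\|_s\le M,\tag{8}$$
$$\big(\mathcal F(V)-\mathcal F(\tilde V),V-\tilde V\big)\le M(1+\|\nabla\tilde u\|_s)\,\|V-\tilde V\|_0^2 ,\tag{9}$$
*where $M$ depends on the states only through bounds for $\|U\|_s$ and $\|\tilde U\|_s$.*

*Proof.* By (4) and (6), the terms $\sigma_d$, $g_d$, $u\cdot\nabla U$, $G\nabla u$ are bounded in $H^{s-1}\subset H^1$. The terms $G^\top G$, $\Gamma d$, $Gu$ are bounded in $H^s$. This gives (8).

Put $\phi=d-\tilde d$, $W=U-\tilde U=(v,y,\nabla\phi)$ and $Z=\|V-\tilde V\|_0$. Subtraction gives
$$\mathcal F(V)-\mathcal F(\tilde V)=(L_{u,d}W-v\cdot\nabla\tilde U,\ 0)+(\operatorname{div}f_1,\ f_2),$$
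where
$$\begin{aligned}
f_1&=(\sigma_d-\sigma_{\tilde d})(\nabla\tilde u,\tilde z)-G^\top G+\tilde G^\top\tilde G,\\
f_2&=\Big(\rho^{-1}\big[(g_d-g_{\tilde d})(\nabla\tilde u,\tilde z)+\Gamma d-\tilde\Gamma\tilde d\big],\ -G\nabla v-\nabla\phi\nabla\tilde u,\ y-Gu+\tilde G\tilde u\Big).
\end{aligned}$$
Since $V$ and $\tilde V$ are bounded functions,
$$|f_1|\le M\big(|V-\tilde V|+|\phi||\nabla\tilde u|\big),\qquad |f_2|\le M\big((1+|\nabla\tilde u|)|V-\tilde V|+|\nabla v|\big).$$
Now (3) with $j=1$ gives $\|f_1\|_0\le MZ$ and $\|v\cdot\nabla\tilde U\|_0\le M\|v\|_1$. By (7), the left side of (9) is at most
$$-\nu\|\nabla v\|_0^2+MZ\|\nabla v\|_0+M(1+\|\nabla\tilde u\|_\infty)Z^2 .$$
Young's inequality finishes the proof. ∎

**Lemma 3.** *Every solution satisfies $|d|=1$, and solutions are unique.*

*Proof.* Since $\partial_td=z-Gu\in L^\infty H^s$, the function $d$ is bounded and $d-d^{in}\in L^\infty L^2$. Let $h=\frac12(|d|^2-1)$, so that $\dot h=d\cdot z$. The scalar product of the director equation with $d$ gives
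$$\rho\ddot h=\Delta h+\lambda_1\dot h+2\gamma h,\qquad \gamma=\Gamma-\lambda_2\,d\cdot(\nabla u)d .$$
The functions $h,\nabla h,\dot h$ lie in $L^\infty H^1$ and have time derivatives in $L^2L^2$. So $e=\|h\|_1^2+\rho\|\dot h\|_0^2$ is absolutely continuous, and
$$\tfrac12e'=\int(1+2\gamma)h\dot h+\lambda_1\dot h^2-\nabla h\cdot(\nabla u)\nabla h\le M(1+\|\nabla u\|_s)\,e .$$
Since $e(0)=0$, Gronwall's lemma gives $h=0$.

Solutions therefore consist of states, and $\partial_tV\in L^\infty L^2$ by (8). Uniqueness follows from (9) and Gronwall's lemma. ∎

## 4. Construction of solutions

Let $J_k$ be the Fourier projection onto frequencies $|\zeta|\le k$. Set
$$d_k^{in}=d^{in}-\Delta^{-1}\operatorname{div}(1-J_k)\nabla d^{in}.$$
Then $\nabla d_k^{in}=J_k\nabla d^{in}$, and $d_k^{in}-d^{in}\to0$ in $H^{s+1}$, hence uniformly. Consider
$$\partial_tV_k=J_k\mathbb P\mathcal F(V_k),\qquad V_k(0)=(J_kU^{in},d_k^{in}).\tag{10}$$

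We regard (10) as an ODE for $(u_k,z_k,d_k-d_k^{in})\in J_kL^2$ with $\operatorname{div}u_k=0$. We set $G_k=\nabla d_k$, so the third equation is the gradient of the fourth. On $J_kL^2$ the $L^2$ norm controls all Sobolev norms. The right side is therefore a continuous polynomial map, and Picard's theorem applies. The initial energy is at most $E^{in}$.

For large $k$, let $\tau_k\in(0,\infty]$ be the supremum of the times $t$ such that $V_k$ exists on $[0,t]$ and $\|d_k\|_\infty<r$ there.

**Proposition 4.** *Let $T<\infty$. Suppose that $E_k(t)+\int_0^t\|\nabla u_k\|_s^2$ is bounded, uniformly in large $k$ and in $t<t_k:=\min\{T,\tau_k\}$. Then there is a solution on $[0,T]$. Along a subsequence $\tau_k>T$, and each of $E(t)$, $\mathcal E(t)$, $\int_0^t\|\nabla u\|_s^2$ is at most the lower limit of the same quantity for $V_k$.*

*Proof.* By (8),
$$\|\partial_tV_k\|_0+\|\partial_td_k\|_\infty\le M\quad\text{on }[0,t_k).\tag{11}$$
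So the ODE solution extends past $t_k$, and $\tau_k\le T$ forces $\|d_k(t_k)\|_\infty=r$. Since $\|d_k(0)\|_\infty\to1$, (11) keeps $t_k$ away from zero. Pass to a subsequence with $t_k\to\tau>0$.

*Convergence.* Let $t_*\le t_k$ for all large $k$. For $l>k$, the difference $V_k-V_l$ is bounded in $H^s$ on $[0,t_*]$. Subtract the two equations (10) and pair with $V_k-V_l$. The projection $\mathbb P$ drops out. Removing $J_k$ and $J_l$ costs at most $M/k$, by (8) and the bound $\|(1-J_k)f\|_0\le\|f\|_1/k$. Thus (9) gives
$$\frac d{dt}(V_k-V_l,V_k-V_l)\le M(1+\|\nabla u_l\|_s)\|V_k-V_l\|_0^2+\frac Mk .$$
By Gronwall's lemma, $V_k-V^{in}$ is Cauchy in $C([0,t_*];L^2)$. By interpolation it converges in $C([0,t_*];H^{s'})$ for every $s'<s$, hence in $H^1\cap L^\infty$. Call the limit $V-V^{in}$.

Every term of $\mathcal F(V)$ is a polynomial in $V$, such a polynomial times $\nabla U$, or a derivative of one of these. Hence $\mathcal F(V_k)\to\mathcal F(V)$ in $C([0,t_*];H^{-1})$, and we can pass to the limit in (10). The bounds pass to the limit by weak lower semicontinuity. So $V$ is a solution on $[0,t_*]$, and $|d|=1$ by Lemma 3.

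*The stopping time is not reached.* For each $t_*<\tau$ we have just shown that $\|d_k(t_*)\|_\infty\to1$. By (11),
$$\limsup_k\|d_k(t_k)\|_\infty\le1+M(\tau-t_*),$$
which is less than $r$ when $t_*$ is close to $\tau$. So $\tau_k>T$ for large $k$, and we may take $t_*=T$. ∎

## 5. The energy estimate

It remains to estimate the smooth functions $V_k$ on $[0,\tau_k)$. We drop the index $k$ and write
$$a=\|\nabla u\|_s,\qquad a_0=\|\nabla u\|_{s-1},\qquad b=\|z\|_s,\qquad q=\|\nabla G\|_{s-1}=\|\Delta d\|_{s-1},$$
$$X=\sqrt E,\qquad Y=(a_0^2+\rho b^2+q^2)^{1/2}\le X.$$

**Lemma 5.** *On $[0,\tau_k)$,*
$$\tfrac12E'+\nu a^2+\kappa b^2\lesssim XY\big(a+(1+X)b\big)+X(1+X)^3a\,(ma_0+\Lambda b),\tag{12}$$
$$(\mathcal E-E)'\lesssim(\rho^{-1/2}+\|\nabla d^{in}\|_s)\,\mathcal E.\tag{13}$$

*Proof.* The projection $J_k\mathbb P$ is orthogonal, commutes with derivatives and fixes $U$. So, with $L=L_{u,d}$,
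$$\tfrac12E'=\sum_{|I|\le s}\big(L\partial^IU+[\partial^I,L]U+\partial^IR,\ \partial^IU\big).$$
By (7), the first terms sum to at most $-\nu a^2-\kappa b^2$. In the other terms we move the divergence in the first component onto $\partial^Iu$.

*The commutator.* It vanishes for $|I|=0$. By (4), its transport part contributes $\lesssim aY^2\le XYa$.

The other variable coefficients of $L$ are polynomials in $d$ of degree at most $4$. Those multiplying $\nabla u$ in $\sigma_d$ have coefficients $O(m)$. Those multiplying $z$ in $\sigma_d$, or $\nabla u$ in $g_d$, have coefficients $O(\Lambda)$, because $|\mu_2|+|\mu_3|\le\Lambda$. By (4) and (6), together they contribute $\lesssim X(1+X)^3a(ma_0+\Lambda b)$.

*The term $R$.* We use (4)–(6).

* The first component contributes $\lesssim\|G^\top G\|_s\,a\lesssim Xqa$.
* The second contributes at most $\|\Gamma d\|_s\,b\lesssim(1+X)(Xq+\rho b^2)b\lesssim(1+X)XYb$.
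* The third contributes $\lesssim\|G\otimes G\|_0\,a$ for $|I|=0$, and $\lesssim\|G\nabla u\|_s\,q$ for $|I|\ge1$. Both are $\lesssim Xqa$.

This proves (12). For (13), put $\phi=d-d(0)$. Since $J_k\phi=\phi$ and $\int(u\cdot\nabla\phi)\cdot\phi=0$,
$$\tfrac12\frac d{dt}\|\phi\|_0^2=\int\big(z-u\cdot\nabla d(0)\big)\cdot\phi\lesssim(\rho^{-1/2}+\|\nabla d^{in}\|_s)\,\mathcal E.\qquad∎$$

When $\kappa>0$, the left side of (12) controls $a$ and $b$ but not $q$. A cross term supplies $q$.

**Lemma 6.** *Let $\vartheta=\min\{1,\nu,\kappa\}>0$. There is $c_0(n,s)>0$ such that $\sqrt{E^{in}}\le c_0\vartheta/K$ implies $E(t)+\nu\int_0^ta^2\le\frac32E^{in}$ on $[0,\tau_k)$.*

*Proof.* Put $D=a+b$ and $\chi=\rho\langle\nabla z,G\rangle_{s-1}$. Then $|\chi|\le\frac12\sqrt\rho\,E\le\frac12KE$, and
$$\chi'=-\langle\rho\partial_tz,\Delta d\rangle_{s-1}+\rho\langle\nabla z,\partial_tG\rangle_{s-1}.$$
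While $X\le1$, equation (10) and Lemma 1 give
$$\|\rho\partial_tz-\Delta d\|_{s-1}\le\|g_d+\Gamma d-\rho u\cdot\nabla z\|_{s-1}\lesssim KD+Xq,$$
$$\|\partial_tG\|_{s-1}\le\|\nabla z-u\cdot\nabla G-G\nabla u\|_{s-1}\lesssim D+q .$$
Hence $\chi'+q^2\lesssim KD(D+q)+Xq^2$. Also, the right side of (12) is $\lesssim X(KD+q)D$. By Young's inequality there is $C_*=C_*(n,s)\ge1$ with
$$\begin{aligned}
\chi'+\tfrac12q^2&\le C_*(K^2D^2+Xq^2),\\
E'+\nu a^2+\tfrac\vartheta2D^2&\le C_*KX(D^2+K^{-2}q^2).
\end{aligned}$$

Let $\varepsilon=\vartheta/(4C_*K^2)$ and $X_*=\vartheta/(16C_*^2K)$. Add $\varepsilon$ times the first inequality to the second. While $X\le X_*$, the right sides are absorbed, and
$$(E+\varepsilon\chi)'+\nu a^2\le0 .$$
Since $|\varepsilon\chi|\le E/8$, this gives $E(t)+\nu\int_0^ta^2\le\frac97E^{in}$. Take $c_0=1/(32C_*^2)$. Then $E^{in}\le X_*^2/4$, so by continuity $X$ never reaches $X_*$. ∎

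## 6. Proofs of the theorems

By Proposition 4 and Lemma 3, it suffices to prove each bound for the approximations, for $t<\min\{T,\tau_k\}$.

### Proof of Theorem 2

In (12) use $a_0,Y,\sqrt\rho\,b\le X$ and Young's inequality. This gives $E'+\nu a^2\le M_0(1+E)^5$, where $M_0$ depends only on $n$, $s$ and the coefficients. So (a) holds with $T=M_0^{-1}(2+E^{in})^{-5}$.

In (b), Lemma 6 gives a solution on every $[0,T]$, and these solutions agree by uniqueness. Each of $\sup E$ and $\nu\int_0^\infty a^2$ is at most $\frac32E^{in}$. ∎

### Proof of Theorem 1

*Checking (H).* Here $\mu_2+\mu_3=|\lambda_2|$ and $\mu_2+\mu_3+\mu_5+\mu_6=2\mu_6$. Also $\Lambda\le2\mu_6$, so $m\le3(\mu_1+\mu_6)$.

Let $|d|\le r\le\sqrt2$, so that $|Ad-(d\cdot Ad)d|\le|Ad|$. The $\mu_1$ term of $Q_d$ is nonnegative. With $\ell=|\lambda_1|+2|\lambda_2|$, Cauchy–Schwarz on the other terms gives
$$Q_d\ge\big(\tfrac{\mu_4}2-2\mu_6r^2\big)|\xi|^2-\lambda_1|z|^2-r\ell|\xi||z| .$$
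If $\beta>0$, then $r\ell|\xi||z|\le\frac{r^2\beta}6|\xi|^2+\frac{3\ell^2}{2\beta}|z|^2$. The remaining coefficient of $|\xi|^2$ tends to $\beta/3$ as $r\to1$. So for $r$ close to $1$, (H) holds with
$$\nu=\frac\beta4,\qquad\kappa=-\lambda_1-\frac{3\ell^2}{2\beta}.\tag{14}$$
Below, $C$ is taken large in terms of $n$ and $s$.

*Part (I).* Initially $\mathcal E\le E^{in}<\sqrt{E^{in}}$. While $\mathcal E\le\sqrt{E^{in}}$, we have $X\le\min\{1,\omega\}$, so $mX\le\beta/C$. The right side of (12) is then
$$\lesssim\frac\beta Ca^2+\Big(1+\frac\Lambda{\sqrt\rho}\Big)Xa+\frac E{\sqrt\rho}.$$
By (14), $-\kappa b^2\lesssim((\lambda_1)_++\Lambda^2/\beta)E/\rho$. Apply Young's inequality and add (13), noting that $\|\nabla d^{in}\|_s\le1$. We get
$$\mathcal E'+\tfrac\beta4a^2\lesssim\Big(1+\frac1{\sqrt\rho}+\frac{\rho+\Lambda^2}{\rho\beta}+\frac{(\lambda_1)_+}\rho\Big)\mathcal E .$$
Since $1+\delta\ge\rho^{-1/2}$, this gives $\mathcal E'+\frac\beta4a^2\le12C_1\mathcal E$. Hence
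$$\mathcal E\le E^{in}e^{12C_1T}\le(E^{in})^{3/4}<\sqrt{E^{in}},$$
so the assumed bound persists. Integrating $\mathcal E'+\frac\beta4a^2\le12C_1\sqrt{E^{in}}$ proves (I).

*Part (II).* Now $m=\Lambda=0$, and (H) holds with $\nu=\mu_4/2$ and $\kappa=0$. The right side of (12) is $\lesssim Ea+\rho^{-1/2}E(1+E)$. Young's inequality and (13) give
$$\mathcal E'+\tfrac{\mu_4}2a^2\le2C_2\,\mathcal E(\mathcal E+1)(\mathcal E+2).\tag{15}$$
Since $\Psi(y)=1-(1+y)^{-2}$, it follows that $\Psi(\mathcal E)'\le4C_2\Psi(\mathcal E)$. Thus $\Psi(\mathcal E)\le\Psi(E^{in})e^{4C_2T}<1$, which means $\mathcal E\le\Theta$. Integrating (15) proves (II).

*Part (III).* The condition $\alpha>0$ gives $\beta>2\ell^2/|\lambda_1|$, so $\kappa\ge|\lambda_1|/4$ in (14). Hence $\min\{1,\nu,\kappa\}\ge\theta/4$. The smallness hypothesis gives
$$\sqrt{E^{in}}\le\frac\theta{8C_3}\le\frac\theta{32CK}.$$
So Theorem 2(b) applies and gives $\sup E+\frac\beta4\int_0^\infty a^2\le3E^{in}$. Multiplying by $4/3$ proves (III). ∎

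### Theorem 2 contains the theorem of [2]

Let $\mu_1\ge0$ and $w=Ad-\frac12(d\cdot Ad)d$, so that $|w|\le|Ad|$ for $|d|\le2$. Substituting $z=N+Bd$ and using the relations between the coefficients gives
$$Q_d=\tfrac{\mu_4}2|\xi|^2+\mu_1(d\cdot Ad)^2+(\mu_5+\mu_6)|Ad|^2-2\lambda_2N\cdot w-\lambda_1|N|^2 .$$

Under (2a), $Q_d\ge\frac{\mu_4}2|\xi|^2+|\lambda_1N+\lambda_2w|^2/|\lambda_1|$. This form is positive definite in $(\xi,z)$, uniformly for $|d|\le2$. So (H) holds with $\kappa>0$.

Under (2b), $2|\lambda_2||Bd||Ad|\le(\mu_5+\mu_6)|Ad|^2+\frac c2\mu_4|Bd|^2$. Therefore
$$Q_d\ge\tfrac{\mu_4}2(1-cr^2)|\xi|^2-2r|\lambda_2||\xi||z|,$$
and (H) holds when $cr^2<1$.

## Appendix. The printed statement needs the four corrections

This appendix is not used in the proofs. Each example works for any choice of the constants depending on $(n,s)$ in [1].

**1. The constant $C_1$.** Take $\rho<1$, $\mu_2=\mu_6=1/\rho$ and $\mu_1=\mu_3=\mu_5=0$. For large $\mu_4$ we have $\epsilon_0=1$, and the printed $C_1$ is at most $8C\rho^{-3/2}$.

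Take $u^{in}=0$, $d^{in}=e_1$ and $z^{in}=\psi e_2$, with $\psi\in C_c^\infty$ and $E^{in}=\frac14$. The derivative $\partial_tz$ is continuous in $H^{-1}$, and equals $\rho^{-2}z^{in}-\psi^2e_1$ at $t=0$. Pairing $z(t)$ with $z^{in}$ in $H^s$ and using Cauchy–Schwarz gives
$$E(t)\ge E^{in}\big(1+2\rho^{-2}t+o(t)\big).$$
The printed bound with $t=T\to0$ would force $\rho^{-2}\le96C\rho^{-3/2}$. This is false for small $\rho$.

**2. The constant $C_2$.** Let $\Phi$ solve $\Phi_{tt}=\Delta\Phi$ with $\Phi(0)=0$ and radial, nonzero $\Phi_t(0)\in C_c^\infty$. Put
$$\varphi=\rho^{(n-2)/4}\Phi(t,\sqrt\rho\,x),\qquad u=0,\qquad d=(\cos\varphi,\sin\varphi,0,\dots,0).$$
This solves the system in (II), because $\operatorname{div}(\nabla\varphi\otimes\nabla\varphi)$ is a radial field and hence a gradient.

Here $\nabla d^{in}=0$, and $E^{in}\to\|\Phi_t(0)\|_0^2$ as $\rho\to0$. So the printed lifespan and bound are uniform for small $\rho$. But for small fixed $t>0$,
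$$\|d(t)-d^{in}\|_0\ge\tfrac2\pi\rho^{-1/2}\|\Phi(t)\|_0\to\infty .$$

**3. The weight in (III).** Take $\rho=1$, $\mu_3=\mu_6=\varepsilon<1$, $\mu_4=300\varepsilon$ and the other $\mu_i$ zero. Then $\alpha=6\varepsilon>0$.

Take $d^{in}=e_1$, $z^{in}=0$ and $u^{in}=\varepsilon'\psi$. Here $\psi\in C_c^\infty$ is fixed, nonzero and divergence free, and $0<\varepsilon'\le\varepsilon$ is small enough for (III). The bound on $\sup E$ and the equation give $\|\partial_tu\|_0=O(\varepsilon\varepsilon')$. So for each $t$, $u(t)/\varepsilon'\to\psi$ in $L^2$ as $\varepsilon\to0$. By lower semicontinuity and Fatou's lemma,
$$\frac1{E^{in}}\int_0^\infty\|\nabla u\|_s^2\to\infty .$$
The printed bound says that this ratio is at most $6$.

**4. Integrability of $u$ in time.** In (III), $\partial_tu=\mathbb P\operatorname{div}\Sigma$ with $\Sigma\in L^\infty(0,\infty;L^2)$. Hence $\|J_ku^{in}\|_0\le\|u(t)\|_0+Mkt$ for all $k,t>0$.

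If $u\in L^2(0,\infty;L^2)$, then some $t\le k^{-2/3}$ has $\|u(t)\|_0\le Mk^{1/3}$. So $\|J_ku^{in}\|_0=O(k^{1/3})$ as $k\to0$. This fails for arbitrarily small divergence-free data with $|\widehat{u^{in}}(\zeta)|$ comparable to $|\zeta|^{1/4-n/2}$ near $\zeta=0$.
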